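\documentclass[11pt]{article}

\usepackage{amssymb,amsfonts,amsmath,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newenvironment{proofof}[1]{\par\medskip\noindent{\bf Proof of #1.}}{\qed\par}

\newcommand{\R}{\mathbb{R}}
\newcommand{\omR}{\overline{\R}}
\newcommand{\mmC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\head}{head}

\title{Power-law Costs and Sharp Criteria for the Uniqueness of Equilibria in Atomic Splittable Congestion Games}
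\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We present sharp criteria for the uniqueness of Nash equilibria in congestion games in which each of $N$ players splits a demand over shared resources.
We characterize the families of convex cost functions, closed under positive scaling and addition of non-negative constants, that guarantee uniqueness in every such game. The condition is the sign of a single determinant and reads $(N-1)\,\ell c''(\ell)\leq 2(N+1)\,c'(\ell)$.
When it fails, we construct a routing game with a common source and sink that has two equilibria.
For power-law costs $a\ell^p+b$ the exact threshold is therefore $p\leq (3N+1)/(N-1)$. This improves the sufficient condition of Altman, Ba\c{s}ar, Jim\'enez and Shimkin and cannot be improved further. In particular, the quartic costs used in traffic planning guarantee uniqueness if and only if there are at most five players.
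Further, we show that equilibria are unique for all increasing convex costs if the strategy sets are base polytopes of arbitrary polymatroids. This answers a question of Harks and Timmermans.
Both results adapt a method of Wiuf and Feliu for precluding multiple steady states in reaction networks.
\end{abstract}

\section{Introduction}

Congestion games describe competition for resources whose cost grows with their load. They are standard models for road traffic, freight transport and communication networks. In an \emph{atomic splittable} game there are finitely many players, such as carriers or network operators, and each of them divides a demand among several routes \cite{haurie,orda}. A player is large enough to affect the costs, and takes this into account.

If the players are infinitesimal, the equilibrium loads minimize a strictly convex function and are unique \cite{beckmann}. No such function is available for large players. Equilibria still exist \cite{rosen}, but Bhaskar, Fleischer, Hoy and Huang \cite{bhaskar} showed that there can be several, even when all players face the same convex costs. The model then gives no single prediction. Since the work of Orda, Rom and Shimkin \cite{orda}, it has been a basic problem to decide which assumptions rule this out; see also \cite{cominetti}.

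Three kinds of criteria have been developed. The first restricts the cost functions and allows any network. Altman, Ba\c{s}ar, Jim\'enez and Shimkin \cite{altman} proved uniqueness for $N$ players and costs $a\ell^p+b$ with
\begin{equation}\label{altman}
p<\frac{3N-1}{N-1}.
\end{equation}
This covers cubic costs for all $N$. It covers the quartic costs of the Bureau of Public Roads \cite{bpr}, the usual choice in traffic planning, only for $N=2$. To our knowledge, the true range of exponents has not been determined for any $N$. The second kind restricts the topology of the network, and complete characterizations are known for undirected two-terminal networks \cite{richman,bhaskar}. The third kind restricts the combinatorial structure of each player's strategies. Harks and Timmermans \cite{harks} proved uniqueness for a subclass of polymatroids that includes the base orderable matroids, and showed that uniqueness can fail for set systems that are not matroids. They left the case of general matroids open.

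The aim of this paper is to complete the criteria of the first and the third kind. We show that a family of costs guarantees uniqueness in all $N$-player games if and only if a determinant attached to a single resource is non-negative (Theorem~\ref{main}). For power-law costs this replaces \eqref{altman} by the necessary and sufficient condition
$$p\leq \frac{3N+1}{N-1}.$$
The condition remains necessary if all players have the same source and sink. We then show that equilibria are unique on all polymatroids, without any restriction on the growth of the costs (Theorem~\ref{polymatroid}).

The approach comes from the theory of reaction networks. Wiuf and Feliu \cite{wiuf}, building on arguments of Shinar and Feinberg \cite{shinar}, study whether a network can have two steady states by examining the rate functions at two points only. Monotonicity then leaves nothing but a pattern of signs. Conversely, any data with the right signs can be fitted by power laws, and for power laws the question is decided by a Jacobian determinant. Here marginal costs take the place of reaction rates. The sign analysis gives the result on polymatroids. The fitting step turns a negative determinant into a game with two equilibria. Since it prescribes the two equilibria first and the coefficients afterwards, no equilibrium has to be computed.

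The paper is organized as follows. Section~\ref{sec:notation} fixes notation, Section~\ref{sec:games} introduces the games, and Section~\ref{sec:two} collects the facts about pairs of equilibria. The determinant is computed in Section~\ref{sec:det}. Section~\ref{sec:main} states the criterion for cost families, and Section~\ref{sec:networks} describes the networks that prove its necessity. Polymatroids are treated in Section~\ref{sec:poly}, and Section~\ref{sec:relation} compares the results with earlier criteria. The proofs are collected in the Appendix.

\section{Notation}\label{sec:notation}

We write $\R_+$ for the positive and $\omR_+$ for the non-negative real numbers. The scalar product is $u\cdot v$, the Euclidean norm is $|u|$, and $u^t$ is the transpose of $u$. The identity matrix is $I$ and the vector of ones is $\one$. The component-wise minimum and maximum of two vectors are $u\wedge v$ and $u\vee v$.

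For a finite set $E$, a subset $U\subseteq E$ and $z\in\R^E$, we put $z(U)=\sum_{e\in U}z_e$ and let $\one_U$ be the indicator vector of $U$. Paths in a directed graph are directed and have no repeated nodes. The number of players is $N\geq 2$ throughout, and
$$\kappa_N=\frac{2(N+1)}{N-1}.$$

\section{Motivation: games and their marginal costs}\label{sec:games}

In this section we define the games and express their equilibria through marginal costs. The setting is the standard one; see \cite{orda,cominetti,harks}.

\begin{definition}\label{def:cost}
A \emph{cost function} is a convex, continuously differentiable function $c\colon\omR_+\to\omR_+$ that is twice continuously differentiable on $\R_+$, with $c'>0$ on $\R_+$. For $\ell>0$ we put
$$\kappa_c(\ell)=\frac{\ell\,c''(\ell)}{c'(\ell)}\geq 0 .$$
A \emph{cost family} is a set $\mmC$ of cost functions such that $ac+b\in\mmC$ whenever $c\in\mmC$, $a>0$ and $b\geq 0$.
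\end{definition}

\begin{example}\label{ex:power}
For $p\geq 1$, the \emph{power-law costs} $c(\ell)=a\ell^p+b$, with $a>0$ and $b\geq 0$, form a cost family with $\kappa_c=p-1$. The costs of the Bureau of Public Roads correspond to $p=4$. The non-constant polynomials of degree at most $p$ with non-negative coefficients also form a cost family, and they satisfy $\kappa_c\leq p-1$.
\end{example}

\begin{definition}\label{def:game}
A \emph{game} consists of
\begin{enumerate}[(1)]
\item a finite set $E$ of \emph{resources};
\item a non-empty compact convex \emph{strategy set} $X_i\subseteq\omR_+^E$ for each player $i=1,\dots,N$;
\item a cost function $c_e$ for each $e\in E$.
\end{enumerate}
In a \emph{profile} $x=(x_1,\dots,x_N)\in X_1\times\dots\times X_N$, the \emph{load} of $e$ is $\ell_e(x)=\sum_i x_{i,e}$, and player $i$ pays $\sum_e x_{i,e}\,c_e(\ell_e(x))$. The profile is an \emph{equilibrium} if no player $i$ can pay less by changing $x_i$ alone.
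\end{definition}

The \emph{marginal cost} of $e$ for player $i$ is
\begin{equation}\label{marginal}
\mu_{i,e}(x)=c_e(\ell_e(x))+x_{i,e}\,c_e'(\ell_e(x))\geq 0 .
\end{equation}
The payment of player $i$ is continuous in $x$ and convex in $x_i$, and its gradient in $x_i$ is $\mu_i(x)=(\mu_{i,e}(x))_{e\in E}$. Hence an equilibrium exists \cite[Th.~1]{rosen}, and $x$ is an equilibrium if and only if
\begin{equation}\label{vi}
\mu_i(x)\cdot x_i\leq \mu_i(x)\cdot z\qquad\text{for all } z\in X_i \text{ and all } i .
\end{equation}

\begin{example}\label{ex:routing}
In a \emph{routing game}, $E$ is the arc set of a directed graph, and player $i$ has a source $s_i$, a sink $t_i$ and a demand $d_i>0$. The set $X_i$ is the convex hull of the vectors $d_i\one_P$, where $P$ is a path from $s_i$ to $t_i$. By \eqref{vi}, a profile $x$ is an equilibrium if and only if each player $i$ sends flow only along shortest paths for the arc lengths $\mu_i(x)$. The game is \emph{single-commodity} if all players have the same source and the same sink.
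\end{example}

\section{Comparison of two equilibria}\label{sec:two}

Let $x$ and $y$ be equilibria. Adding the inequalities \eqref{vi} for $x$ and for $y$ gives
\begin{equation}\label{twopoint}
\sum_{e\in E}\big(\mu_{i,e}(x)-\mu_{i,e}(y)\big)(x_{i,e}-y_{i,e})\leq 0\qquad\text{for all } i .
\end{equation}
Only the values of the marginal costs at two profiles enter \eqref{twopoint}. The next two lemmas describe these values. The first gives a sign constraint that holds for every cost function.

\begin{lemma}\label{signs}
If two profiles satisfy $x_{i,e}>y_{i,e}$ and $\ell_e(x)\geq\ell_e(y)$, then $\mu_{i,e}(x)>\mu_{i,e}(y)$.
\end{lemma}

The second shows that, for a resource used by one player only, the sign is the sole constraint. If the cost is $ac+b$ and the flow is $z$, then the marginal cost of that player is $a\psi(z)+b$, where
$$\psi(z)=c(z)+zc'(z).$$

\begin{lemma}\label{fit}
Let $c$ be a cost function, $0\leq z<z'$ and $m<m'$. Then there exist $a>0$ and $b\in\R$ such that $a\psi(z)+b=m$ and $a\psi(z')+b=m'$.
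\end{lemma}

Lemma~\ref{fit} is the counterpart of the two-point fitting of rate functions in \cite{wiuf}. The constant $b$ may be negative. In Section~\ref{sec:networks} this is repaired by adding the same large toll to all competing routes.

\section{A determinant for a single resource}\label{sec:det}

Consider a resource with cost function $c$. Let $z\in\omR_+^N$ list the flows of the players on it, and put $\ell=\one\cdot z$. The marginal costs form the map
$$K_c\colon\omR_+^N\to\omR_+^N,\qquad K_c(z)=c(\ell)\one+c'(\ell)z .$$
For $z\neq 0$, let $J_z(K_c)$ be the Jacobian of $K_c$ at $z$, and define
$$Q_c(z)=\frac{J_z(K_c)+J_z(K_c)^t}{2c'(\ell)} .$$

\begin{proposition}\label{det}
Let $z\neq0$, $\sigma=z/\ell$ and $\kappa=\kappa_c(\ell)$. Then
$$\det Q_c(z)=\frac{N-1}{4}(\kappa+2)(\kappa_N-\kappa)+\frac N4\,\kappa^2\big(1-|\sigma|^2\big).$$
Further, $Q_c(z)$ is positive definite if and only if $\det Q_c(z)>0$.
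\end{proposition}

The vector $\sigma$ lists the shares of the players. Thus $|\sigma|\leq1$, with equality exactly when one player carries the whole load. At a given load the determinant is smallest in that case, and its sign is then the sign of $\kappa_N-\kappa$.

\begin{proposition}\label{monotone}
Assume that $\kappa_c(\ell)\leq\kappa_N$ for all $\ell>0$. Then $K_c$ is \emph{strictly monotone}, that is,
$$\big(K_c(z)-K_c(z')\big)\cdot(z-z')>0\qquad\text{for all distinct } z,z'\in\omR_+^N .$$
\end{proposition}

\section{Uniqueness for families of cost functions}\label{sec:main}

We can now state the first main result. It shows that a condition on one resource decides uniqueness for all games with costs in a given family.

\begin{theorem}\label{main}
Let $\mmC$ be a cost family and $N\geq2$. The following statements are equivalent:
\begin{enumerate}[(i)]
\item Every $N$-player game with costs in $\mmC$ has exactly one equilibrium.
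\item Every $N$-player single-commodity routing game with costs in $\mmC$ has exactly one equilibrium.
\item $K_c$ is strictly monotone for all $c\in\mmC$.
\item $\det Q_c(z)\geq0$ for all $c\in\mmC$ and all non-zero $z\in\omR_+^N$.
\item $(N-1)\,\ell c''(\ell)\leq 2(N+1)\,c'(\ell)$ for all $c\in\mmC$ and all $\ell>0$.
\end{enumerate}
If these statements fail, then the game that violates (ii) can be chosen with two equilibria that have different loads.
\end{theorem}

For the families of Example~\ref{ex:power}, statement (v) is a bound on the exponent.

\begin{corollary}\label{power}
Let $p\geq1$. All $N$-player games with costs $a\ell^p+b$ have a unique equilibrium if and only if
$$p\leq\frac{3N+1}{N-1}.$$
For integer $p$, the same holds for non-constant polynomial costs of degree at most $p$ with non-negative coefficients. Both statements remain true if only single-commodity routing games are considered.
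\end{corollary}

\begin{example}\label{ex:table}
The table compares the exact range of exponents with the range \eqref{altman}.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|ccccc}
$N$ & 2 & 3 & 4 & 5 & 6\\ \hline
Sufficient by \cite{altman} & $p<5$ & $p<4$ & $p<11/3$ & $p<7/2$ & $p<17/5$\\
Exact & $p\leq7$ & $p\leq5$ & $p\leq13/3$ & $p\leq4$ & $p\leq19/5$
\end{tabular}
\end{center}
Quartic costs guarantee uniqueness for $N\leq5$ and for no larger $N$. Power-law costs guarantee uniqueness for all $N$ if and only if $p\leq3$. For the family $ae^{\ell}+b$ we have $\kappa_c(\ell)=\ell$, so uniqueness can fail for every $N\geq 2$.
\end{example}

\section{Networks with two equilibria}\label{sec:networks}

This section describes the networks behind the implication from (ii) to (v) in Theorem~\ref{main}. Fix a cost function $c$ and a load $\ell_0$ with $\kappa_c(\ell_0)>\kappa_N$.

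Suppose that one player carries nearly all of the load $\ell_0$ on an arc. Let this player raise its flow by $(N-1)u$ while each of the others lowers its flow by $2u$. The load falls, and the marginal cost of the dominant player falls with it, although this player's own flow has risen. We build a network in which every player is dominant on some arcs and minor on others, and in which the flows can change in exactly these proportions.

\subsection{Players with separate terminals}

Player $i$ has a source $s_i$ and a sink $t_i$. For each $k=1,\dots,N$ and each sign $\eps=\pm1$ there is a \emph{block} $(k,\eps)$. It consists of two \emph{main arcs} $A_{k,\eps}$ and $B_{k,\eps}$ and a \emph{hub} node $h_{k,\eps}$. All these terminals, hubs and end nodes of main arcs are distinct. Table~\ref{arcs} lists the arcs and their costs. The constants $\alpha,a_1,a_2,M>0$ and $b\geq -M$ are chosen in the Appendix.

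\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
Name & Arcs & Cost\\ \hline
main & $A_{k,\eps}$, \ $B_{k,\eps}$ & $c$\\
entry & $s_k\to\tail A_{k,\eps}$, \ $s_k\to\tail B_{k,\eps}$ & $a_1c$\\
exit & $\head A_{k,\eps}\to h_{k,\eps}$, \ $\head B_{k,\eps}\to h_{k,\eps}$ & $\alpha c+M$\\
bridge & $\head A_{k,\eps}\to\tail B_{k,\eps}$ & $\alpha c+M$\\
feeder & $h_{i,-\eps}\to\tail A_{k,\eps}$, \ for $i\neq k$ & $\alpha c$\\
delivery & $\head B_{k,\eps}\to t_i$, \ for $i\neq k$ & $\alpha c$\\
bypass & $h_{k,\eps}\to t_k$ & $a_2c+M+b$
\end{tabular}
\caption{The arcs associated with block $(k,\eps)$.}\label{arcs}
\end{table}

A path from $s_i$ to $t_i$ is \emph{regular of sign $\eps$} if it consists of the following two stages.
\begin{enumerate}[(1)]
\item It reaches $h_{i,\eps}$ through an entry arc, one main arc of block $(i,\eps)$ and an exit arc.
\item It continues either along the bypass, or along a \emph{detour} through a block $(k,-\eps)$ with $k\neq i$. The detour consists of a feeder, $A_{k,-\eps}$, the bridge, $B_{k,-\eps}$ and a delivery arc.
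\end{enumerate}
Thus player $k$ uses the two main arcs of block $(k,\eps)$ in parallel, while the other players use them in series. The exits, bridges and bypasses are called \emph{tolled} arcs.

\begin{lemma}\label{tolls}
A regular path contains exactly two tolled arcs. Every other path from $s_i$ to $t_i$ contains at least three.
\end{lemma}

\begin{proposition}\label{core}
Let $\kappa_c(\ell_0)>\kappa_N$. The constants in Table~\ref{arcs} and a common demand $d>0$ can be chosen such that the routing game has two equilibria with different loads. Further, the length of a shortest path from $s_i$ to $t_i$, measured by the marginal costs of player $i$, is the same for all $i$ and for both equilibria.
\end{proposition}

\begin{example}
For $N=6$ and quartic costs we have $\kappa_c=3>14/5=\kappa_6$. Proposition~\ref{core} gives a network with $72$ nodes and $216$ arcs that has two equilibria.
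\end{example}

\subsection{A common source and sink}

The players in Proposition~\ref{core} are kept apart by their terminals. They can also be kept apart by their demands alone. We surround the network with additional arcs, arranged as in the network of Braess \cite{braess}. The larger players then travel around the entrances meant for the smaller ones, and the smaller players find the entrances of the larger ones too expensive.

\begin{proposition}\label{single}
Consider a routing game with costs in a cost family $\mmC$, with $2N$ distinct terminals and a common demand $d$. Assume that no arc enters a source or leaves a sink. Assume also that there are two equilibria with different loads, in both of which the shortest paths of all players have the same length $\Lambda$. Then there is an $N$-player single-commodity routing game with costs in $\mmC$ that has two equilibria with different loads.
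\end{proposition}

\begin{remark}
Joining $r$ copies of this single-commodity network in series gives a game with at least $2^r$ equilibria, because the conditions \eqref{vi} then hold separately in each copy. Hence no bound on the number of equilibria in terms of $N$ and $\mmC$ survives once the criterion fails.
\end{remark}

\section{Uniqueness for polymatroid strategy sets}\label{sec:poly}

We now allow arbitrary cost functions and restrict the strategy sets instead. The determinant is of no use here, and the argument rests on the signs in Lemma~\ref{signs}.

\begin{definition}
Let $r\colon2^E\to\omR_+$ be non-decreasing, with $r(\emptyset)=0$ and
$$r(U\cup V)+r(U\cap V)\leq r(U)+r(V)\qquad\text{for all }U,V\subseteq E .$$
The \emph{base polytope} of the polymatroid $r$ is
$$P(r)=\{z\in\omR_+^E\mid z(U)\leq r(U)\text{ for all }U\subseteq E,\ z(E)=r(E)\}.$$
\end{definition}

\begin{example}\label{ex:trees}
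Let a player split a demand $d$ over the bases of a matroid. The strategy set is then $P(r)$, where $r$ is $d$ times the rank function \cite{edmonds}. For instance, the player may split a broadcast over the spanning trees of a connected graph. For the complete graph on four nodes, this matroid is not base orderable.
\end{example}

The following lemma is a form of the gross substitutes property, which is well known in discrete convex analysis \cite{fujishige,murota}. We include a proof because it is needed for arbitrary minimizers, ties included.

\begin{lemma}\label{substitutes}
Let $v,w\in\R^E$ and $U=\{e\mid v_e>w_e\}$. If $x$ minimizes $v\cdot z$ and $y$ minimizes $w\cdot z$ over $z\in P(r)$, then $x(U)\leq y(U)$.
\end{lemma}

Combined with Lemma~\ref{signs}, it shows that no player can move flow, on balance, towards the resources whose load increases. This gives the second main result.

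\begin{theorem}\label{polymatroid}
If the strategy set of every player is the base polytope of a polymatroid, then the game has exactly one equilibrium. This remains true if each player $i$ has its own cost functions $c_{i,e}$.
\end{theorem}

The polymatroids may differ from player to player, and the number of players is arbitrary.

\begin{corollary}\label{matroid}
If every player splits a demand over the bases of a matroid, then the equilibrium is unique. In particular, this holds for spanning tree games on arbitrary connected graphs.
\end{corollary}

\section{Relationship to earlier criteria}\label{sec:relation}

Statement (iii) of Theorem~\ref{main} implies the diagonal strict convexity condition of Rosen \cite{rosen}, and the step from (iii) to (i) is his argument. The idea of verifying that condition one link at a time is due to Altman et al.\ \cite{altman}. What is added here is the exact range in which it holds, including the boundary case, and the converse. The converse shows that no other method can prove uniqueness for a larger cost family.

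The examples of Bhaskar et al.\ \cite{bhaskar} show that uniqueness can fail on small networks when the cost functions may be chosen freely. Section~\ref{sec:networks} works the other way round: the shape of the costs is prescribed and the network is chosen. Our networks contain directed cycles and use the additive constants in the costs. We do not determine the threshold for a fixed network, or for monomial costs without constant term.

The uniqueness proof of Harks and Timmermans \cite{harks} requires exchanges between two strategies that are feasible in both directions, and this restricts the polymatroids. Lemma~\ref{substitutes} compares the total flow on one set and needs no such exchanges. They also show that, for at least three players whose set systems are not matroidal, there is an isomorphic game with several equilibria. Corollary~\ref{matroid} therefore closes the gap between their sufficient and their necessary condition.

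\appendix

\section{Proofs}

\begin{proofof}{Lemma~\ref{signs}}
Write $\ell=\ell_e(x)$ and $\ell'=\ell_e(y)$. Then $\ell\geq x_{i,e}>0$, so $c_e'(\ell)>0$. Both $c_e$ and $c_e'$ are non-decreasing, and $\ell\geq\ell'$. Hence
$$\mu_{i,e}(x)-\mu_{i,e}(y)\geq x_{i,e}c_e'(\ell)-y_{i,e}c_e'(\ell')\geq(x_{i,e}-y_{i,e})\,c_e'(\ell)>0 .$$
\end{proofof}

\begin{proofof}{Lemma~\ref{fit}}
The function $\psi$ is strictly increasing, because $c$ is strictly increasing and $zc'(z)$ is non-decreasing. Take $a=(m'-m)/(\psi(z')-\psi(z))$ and $b=m-a\psi(z)$.
\end{proofof}

\begin{proofof}{Proposition~\ref{det}}
Differentiation gives $J_z(K_c)=c'(\ell)\,(I+\one\one^t+\kappa\,\sigma\one^t)$. Therefore
$$Q_c(z)=I+g\one^t+\one g^t,\qquad g=\tfrac12(\one+\kappa\sigma).$$
The eigenvalues of $g\one^t+\one g^t$ are $\one\cdot g\pm\sqrt N\,|g|$ and $N-2$ zeros. Since $\one\cdot g>0$, all eigenvalues of $Q_c(z)$ are positive except possibly $1+\one\cdot g-\sqrt N|g|$. This proves the second assertion.

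From $\one\cdot\sigma=1$ we get $2\,\one\cdot g=N+\kappa$ and $4|g|^2=N+2\kappa+\kappa^2|\sigma|^2$. Hence
\begin{align*}
4\det Q_c(z)&=(N+\kappa+2)^2-N(N+2\kappa+\kappa^2|\sigma|^2)\\
&=4(N+1)+4\kappa-(N-1)\kappa^2+N\kappa^2(1-|\sigma|^2).
\end{align*}
The first three terms add up to $(\kappa+2)\big(2(N+1)-(N-1)\kappa\big)$, as required.
\end{proofof}

\begin{proofof}{Proposition~\ref{monotone}}
Put $\delta=z-z'$ and $z(\theta)=z'+\theta\delta$. For $0<\theta<1$ we have $z_i(\theta)>0$ whenever $\delta_i\neq0$, and in particular $z(\theta)\neq0$. The function $\theta\mapsto\delta\cdot K_c(z(\theta))$ is continuous on $[0,1]$. Its derivative on $(0,1)$ is a positive multiple of $\delta^tQ_c(z(\theta))\,\delta$. It suffices to show that this number is positive.

Suppose that $z(\theta)$ has at least two positive entries, so that $|\sigma|<1$. Both terms of the determinant in Proposition~\ref{det} are non-negative. The first is positive if $\kappa=0$, and the second is positive if $\kappa>0$. Hence $Q_c(z(\theta))$ is positive definite.

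Otherwise $z(\theta)$ has only one positive entry, say the $i$-th. Then $\delta_i$ is the only non-zero entry of $\delta$, and $\delta^tQ_c(z(\theta))\,\delta=(2+\kappa)\delta_i^2>0$.
\end{proofof}

\begin{proofof}{Theorem~\ref{main}}
Statement (v) says that $\kappa_c\leq\kappa_N$ for all $c\in\mmC$. By Proposition~\ref{det} it implies (iv). Conversely, (iv) applied to $z=(\ell,0,\dots,0)$ gives (v). By Proposition~\ref{monotone}, (v) implies (iii).

Assume (iii) and let $x,y$ be equilibria. Write $x^e,y^e\in\omR_+^N$ for the flows of the players on $e$. Summing \eqref{twopoint} over the players gives
$$\sum_{e\in E}\big(K_{c_e}(x^e)-K_{c_e}(y^e)\big)\cdot(x^e-y^e)\leq0 .$$
Each term is non-negative, and is positive unless $x^e=y^e$. Hence $x=y$, and (i) holds. Clearly (i) implies (ii).

Finally, assume that (v) fails for some $c\in\mmC$ and some load $\ell_0$. All costs in Table~\ref{arcs} belong to $\mmC$, no arc enters a source and no arc leaves a sink. Thus the game of Proposition~\ref{core} satisfies the hypotheses of Proposition~\ref{single}. It follows that (ii) fails, with two equilibria that have different loads.
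\end{proofof}

\begin{proofof}{Corollary~\ref{power}}
In both families the largest value of $\kappa_c$ is $p-1$. The inequality $p-1\leq\kappa_N$ is equivalent to $p\leq(3N+1)/(N-1)$. Now apply Theorem~\ref{main}.
\end{proofof}

\begin{proofof}{Lemma~\ref{tolls}}
A regular path contains one exit and either one bypass or one bridge.

Let $P$ be any path from $s_i$ to $t_i$. It starts with an entry arc into a block $(i,\eps)$. The delivery arcs of this block lead to sinks other than $t_i$, and no arc leaves a sink. Hence $P$ uses an exit arc into $h_{i,\eps}$.

The last arc of $P$ is a bypass or a delivery arc. In the second case it comes from a block $(k,\eps')$ with $k\neq i$, and it is preceded by $B_{k,\eps'}$. The tail of $B_{k,\eps'}$ is entered only from $s_k$ and by the bridge. No arc enters $s_k$, so $P$ uses the bridge. In both cases $P$ has a second tolled arc after $h_{i,\eps}$.

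Assume that $P$ has no further tolled arc. Then it uses no bridge before $h_{i,\eps}$, so its first stage is regular. After $h_{i,\eps}$ it uses no exit. It therefore takes the bypass, or it takes a feeder and is forced through the first main arc, the bridge, the second main arc and a delivery arc. Hence $P$ is regular.
\end{proofof}

\begin{proofof}{Proposition~\ref{core}}
We first prescribe two profiles, and then fit the constants to them.

\smallskip
\emph{Step 1: the profiles.} By hypothesis $(N-1)\ell_0c''(\ell_0)>2(N+1)c'(\ell_0)$. Choose $\rho>0$ so small that $\xi=\ell_0-(N-1)\rho$ satisfies $2\xi>(N-1)\rho$ and
\begin{equation}\label{strict}
2(N+1)\,c'(\ell_0)-(N-1)(\xi-2\rho)\,c''(\ell_0)<0 .
\end{equation}
For a parameter $0<\eta<1$, to be fixed below, define
$$\omega(u)=\xi+(N-1+\eta)u,\qquad \gamma(u)=\rho+2u,\qquad \beta(u)=2\xi-(N-1)\rho+2\eta u .$$
These functions are strictly increasing and positive near $u=0$, and
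$$2\omega(u)=(N-1)\gamma(u)+\beta(u).$$

For $|\tau|$ small, define a profile $x^\tau$ as follows. For each player $i$ and each sign $\eps$, put $u=\eps\tau$. Player $i$ sends $\omega(u)$ to $h_{i,\eps}$ through each of the two main arcs of block $(i,\eps)$. From $h_{i,\eps}$ it sends $\beta(u)$ along the bypass and $\gamma(u)$ along each of the $N-1$ detours. Only regular paths are used. The demand of each player is $d=2\omega(\tau)+2\omega(-\tau)=4\xi$, independently of $\tau$.

With $u=\eps\tau$, a main arc of block $(k,\eps)$ carries the flow $\omega(u)$ of player $k$ and the flow $\gamma(-u)$ of each other player. Its load is
$$L(u)=\omega(u)+(N-1)\gamma(-u)=\ell_0-(N-1-\eta)u .$$
In particular, $x^\tau$ and $x^{-\tau}$ have different loads if $\tau\neq0$. The bridge of this block carries $\gamma(-u)$ for each player other than $k$. Every remaining arc is used by one player only.

\smallskip
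\emph{Step 2: the lengths of regular paths.} Consider a regular path of sign $\eps$ for player $i$, with lengths $\mu_i(x^\tau)$, and put $u=\eps\tau$. The first stage has length $M+a_1\psi(\omega(u))+G(u)$, where
$$G(u)=c(L(u))+\omega(u)\,c'(L(u))+\alpha\psi(\omega(u)).$$
The bypass has length $M+b+a_2\psi(\beta(u))$. A detour passes through a block of sign $-\eps$, whose main arcs have load $L(-u)$. Its length is $M+H(u)$, where
\begin{align*}
H(u)={}&2\big[c(L(-u))+\gamma(u)\,c'(L(-u))\big]\\
&+\alpha\big[2\psi(\gamma(u))+c\big((N-1)\gamma(u)\big)+\gamma(u)\,c'\big((N-1)\gamma(u)\big)\big].
\end{align*}
The first line comes from the two main arcs, and the second from the feeder, the delivery arc and the bridge.

The derivatives $G'(0)$ and $H'(0)$ depend continuously on $(\alpha,\eta)$. At $\alpha=\eta=0$ they are
$$G'(0)=-(N-1)\,\xi\,c''(\ell_0),\qquad H'(0)=2(N+1)\,c'(\ell_0)+2(N-1)\,\rho\,c''(\ell_0).$$
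Hence $H'(0)>0$, and $G'(0)+H'(0)<0$ by \eqref{strict}. Fix $\alpha,\eta>0$ so small that both inequalities persist. Then fix $\tau>0$ so small that $\omega,\gamma,\beta$ are positive at $\pm\tau$ and
\begin{equation}\label{increments}
H(\tau)>H(-\tau),\qquad G(\tau)+H(\tau)<G(-\tau)+H(-\tau).
\end{equation}

\smallskip
\emph{Step 3: the fitting.} We have $\beta(-\tau)<\beta(\tau)$ and $\omega(-\tau)<\omega(\tau)$. By \eqref{increments} and Lemma~\ref{fit}, applied to the values of $H$ and of $-(G+H)$, there exist $a_1,a_2>0$ and $b,\lambda\in\R$ such that
$$a_2\psi(\beta(u))+b=H(u),\qquad a_1\psi(\omega(u))-\lambda=-G(u)-H(u),\qquad\text{for }u=\pm\tau .$$
None of these constants depends on $M$, and the second identity shows that $\lambda\geq0$. By Step 2, every regular path of every player has length $\Lambda=2M+\lambda$, both in $x^\tau$ and in $x^{-\tau}$.

Choose $M>\lambda+|b|$, so that $M+b\geq0$. By Lemma~\ref{tolls}, a path from $s_i$ to $t_i$ that is not regular contains at least three tolled arcs. At most one of them is a bypass, since a bypass ends in a sink. By \eqref{marginal}, the length of such a path is at least $3M-|b|>\Lambda$. Thus every player uses only shortest paths in both $x^\tau$ and $x^{-\tau}$, and both profiles are equilibria.
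\end{proofof}

\begin{proofof}{Proposition~\ref{single}}
Put $R=\Lambda+d$. Add a new source $S$ and a new sink $T$. For $k=1,\dots,N$, add the two \emph{ports} $S\to s_k$ and $t_k\to T$ of index $k$. For $k<N$, add also the two \emph{side arcs} $s_k\to T$ and $S\to t_k$ of index $k$. A path from $S$ to $T$ is of one of two types:
\begin{enumerate}[(a)]
\item $S\to s_k\to T$ or $S\to t_k\to T$, consisting of a port and a side arc of the same index;
\item a port $S\to s_k$, followed by a path in the old network and a port $t_l\to T$.
\end{enumerate}
Every such path has exactly two new arcs.

Extend each of the two given equilibria as follows. Player $j$ sends $d$ through the two ports of index $j$, and routes it through the old network as before. For every $k<j$, player $j$ also sends $3(j-k)R$ along each of the two paths of type (a) with index $k$. The demand of player $j$ is thus $d+6R\sum_{k<j}(j-k)$. Every new arc $e$ has a positive load $\ell_e$, which is the same in both extended profiles.

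Fix $c\in\mmC$. We give each new arc $e$ a cost $c_e=a_ec+b_e$ such that
\begin{align*}
c_e(\ell_e)&=C+2kR-d, & c_e'(\ell_e)&=1, &&\text{if $e$ is a port of index $k$,}\\
c_e(\ell_e)&=C+(2k+1)R, & c_e'(\ell_e)&=1/3, &&\text{if $e$ is a side arc of index $k$.}
\end{align*}
The slopes determine $a_e>0$. If the constant $C$ is large enough, then all $b_e$ are non-negative and hence $c_e\in\mmC$. The constant adds $2C$ to the length of every path, so we omit it from now on. By \eqref{marginal}, the marginal costs of player $j$ on the new arcs are:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|ccc}
 & $k<j$ & $k=j$ & $k>j$\\ \hline
port of index $k$ & $(3j-k)R-d$ & $2jR$ & $2kR-d$\\
side arc of index $k$ & $(j+k+1)R$ & $(2j+1)R$ & $(2k+1)R$
\end{tabular}
\end{center}
The marginal costs on the old arcs are unchanged.

For player $j$, a path of type (a) has length $(4j+1)R-d=4jR+\Lambda$ if $k<j$, and at least this length if $k\geq j$. A path of type (b) with $k=l=j$ has length at least $4jR+\Lambda$, with equality for the paths that player $j$ uses. Finally, a port of index other than $j$ has length at least $(2j+1)R-d=2jR+\Lambda$, and every port has length at least $2jR$. Hence all remaining paths of type (b) also have length at least $4jR+\Lambda$.

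Every player therefore uses only shortest paths, and both extended profiles are equilibria. Their loads differ on the old arcs.
\end{proofof}

\begin{proofof}{Lemma~\ref{substitutes}}
For $f\in\R^E$, let $\varphi(f)=\min\{f\cdot z\mid z\in P(r)\}$. If $\Theta\geq\max_e|f_e|$ and $z\in P(r)$, then
$$f\cdot z=\Theta\,r(E)-\int_{-\Theta}^{\Theta}z(\{e\mid f_e\leq\theta\})\,d\theta .$$
By the greedy theorem of Edmonds \cite{edmonds}, for every chain of subsets of $E$ there is a point $z\in P(r)$ with $z(V)=r(V)$ for all sets $V$ in the chain. The sublevel sets of $f$ form a chain, so
$$\varphi(f)=\Theta\,r(E)-\int_{-\Theta}^{\Theta}r(\{e\mid f_e\leq\theta\})\,d\theta .$$
The sublevel sets of $f\wedge g$ and $f\vee g$ are, respectively, the unions and the intersections of those of $f$ and $g$. Submodularity of $r$ therefore gives
\begin{equation}\label{super}
\varphi(f)+\varphi(g)\leq\varphi(f\wedge g)+\varphi(f\vee g).
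\end{equation}
Further, $\varphi(f-\theta\one)=\varphi(f)-\theta\,r(E)$ for all $\theta\in\R$.

We may assume that $U\neq\emptyset$. Let $\theta=\min_{e\in U}(v_e-w_e)>0$ and $q=v\vee w$. Thus $q$ agrees with $v$ on $U$ and with $w$ outside $U$. For $f=v$ and $g=q-\theta\one_U$ we have $f\wedge g=v-\theta\one_U$ and $f\vee g=q$. By \eqref{super},
$$\varphi(v)+\varphi(q-\theta\one_U)\leq\varphi(v-\theta\one_U)+\varphi(q).$$
For $f=q-\theta\one$ and $g=w$ we have $f\wedge g=w+\theta\one_U-\theta\one$ and $f\vee g=q-\theta\one_U$. By \eqref{super}, after cancelling $\theta\,r(E)$,
$$\varphi(q)+\varphi(w)\leq\varphi(w+\theta\one_U)+\varphi(q-\theta\one_U).$$
We add the two inequalities and evaluate the linear functions $v-\theta\one_U$ at $x$ and $w+\theta\one_U$ at $y$. This gives
$$\varphi(v)+\varphi(w)\leq\varphi(v-\theta\one_U)+\varphi(w+\theta\one_U)\leq\varphi(v)-\theta\,x(U)+\varphi(w)+\theta\,y(U).$$
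Hence $x(U)\leq y(U)$.
\end{proofof}

\begin{proofof}{Theorem~\ref{polymatroid}}
Existence of an equilibrium, conditions \eqref{vi} and \eqref{twopoint}, and Lemma~\ref{signs} all remain valid if $c_e$ is replaced by $c_{i,e}$ for player $i$. Let $x$ and $y$ be equilibria, and put
$$F=\{e\mid\ell_e(x)\geq\ell_e(y)\}.$$
Fix a player $i$, and let $\delta=x_i-y_i$ and $U=\{e\mid\mu_{i,e}(x)>\mu_{i,e}(y)\}$. By \eqref{vi} and Lemma~\ref{substitutes}, we have $\delta(U)\leq0$.

If $e\in F\setminus U$, then $\delta_e\leq0$ by Lemma~\ref{signs}. If $e\in U\setminus F$, then $\delta_e\geq0$ by the same lemma with $x$ and $y$ interchanged. Therefore
$$\delta(F)=\delta(U)+\delta(F\setminus U)-\delta(U\setminus F)\leq0 .$$
The set $F$ does not depend on $i$. Summing over the players gives
$$\sum_{e\in F}\big(\ell_e(x)-\ell_e(y)\big)\leq0 .$$
All terms are non-negative, so they vanish. Hence $\ell_e(x)\leq\ell_e(y)$ for every $e\in E$. By symmetry, the loads of $x$ and $y$ coincide.

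Lemma~\ref{signs} now shows that each term in \eqref{twopoint} is non-negative, and is positive unless $x_{i,e}=y_{i,e}$. It follows that $x=y$.
\end{proofof}

\begin{proofof}{Corollary~\ref{matroid}}
By Example~\ref{ex:trees}, the strategy sets are base polytopes of polymatroids. Apply Theorem~\ref{polymatroid}.
\end{proofof}

\end{document}
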